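\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{The integral Hasse principle for cubic equations in eleven variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integral Hasse principle and strong approximation for
inhomogeneous cubic equations whose cubic part depends on at least eleven
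variables and has $h$-invariant at least eight. The singularities may be
arbitrary. We also answer a question of Wooley, by showing that every cubic
form in $n\ge 10$ variables has $\gg P^{n-9}$ integer zeros of size at most $P$.
Both proofs start from the Artin--Davenport conjecture, recently proved by
Bonolis, Browning, Glas and Wang, and proceed by way of tangent hyperplane
sections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1964, Davenport and Lewis \cite{DL} took up the general cubic Diophantine
equation $\phi(x)=0$, in which $\phi\in\ZZ[x_1,\dots,x_n]$ need not be
homogeneous. An integer solution can exist only if the equation is soluble to
every modulus. This condition is not sufficient, however large $n$ may be, as
is shown by Watson's example
\[
(2x_1-1)(1+x_1^2+\dots+x_n^2)+x_1x_2 .
\]
Some hypothesis on the cubic part $C$ of $\phi$ is therefore needed. The
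\emph{$h$-invariant} $h(C)$ is the least codimension of a rational linear
subspace on which $C$ vanishes. The \emph{order} $\ord C$ is the least number
of variables in which $C$ can be written after a linear substitution.
Watson's example has $h(C)=1$.

Davenport and Lewis proved that the congruence condition suffices when
$h(C)\ge17$, and Bernert \cite{Ber} has lowered this to $h(C)\ge14$. Watson
\cite{Wat} handled $n\ge15$ with $4\le h(C)\le n-3$. In fewer variables,
Browning and Heath-Brown \cite{BHB} treated equations with non-singular
$p$-adic solutions when $n\ge 11+\sigma$, where $\sigma\ge-1$ is the dimension
of the singular locus of the projective hypersurface $C=0$. For homogeneous
equations, Bonolis, Browning, Glas and Wang \cite{BBGW} have now proved the
Artin--Davenport conjecture: a rational cubic form in ten variables has a
non-trivial rational zero. Our main result brings the inhomogeneous problem to
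within one variable of theirs.

\begin{thm}\label{thm:main}
Let $\phi\in\ZZ[x_1,\dots,x_n]$ be a cubic polynomial whose cubic part $C$
satisfies
\[
\ord C\ge 11,\qquad h(C)\ge 8 .
\]
If $\ord C=11$, assume that $\phi$ is not of the shape $C(x-a)$ with
$a\in\QQ^n$. Suppose that $\phi$ has a non-singular zero $x_p\in\ZZ_p^n$ for
every prime $p$. Then $\phi$ has a zero in $\ZZ^n$. Moreover, this zero can be
taken arbitrarily close to $x_p$ for any finite set of primes $p$.
\end{thm}

By \cite{BBGW}, the inequality $h(C)\ge10$ forces $\ord C\ge h(C)+1$. Thus both
hypotheses on $C$ follow from $h(C)\ge10$, and the proviso is empty when
$h(C)\ge11$. Euler's identity shows that every zero of $C(x)-N$ is
non-singular when $N\ne0$, and so we obtain the following consequence.

\begin{cor}
Let $C$ be an integral cubic form with $\ord C\ge11$ and $h(C)\ge8$. Then $C$
represents over $\ZZ$ every non-zero integer that it represents over $\ZZ_p$
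for all primes $p$.
\end{cor}

Our second result is a quantitative form of the Artin--Davenport conjecture.
For an integral cubic form $F$ in $n$ variables, put
\[
N_F(P)=\#\{x\in\ZZ^n:\ |x|\le P,\ F(x)=0\}.
\]
Wooley asked whether one always has $N_F(P)\gg P^{n-9}$. Kumaraswamy and Rome
\cite{KR} proved this for $n\ge39$, and the question is among those raised in
\cite[\S1]{BBGW}.

\begin{thm}\label{thm:count}
Let $F$ be an integral cubic form in $n\ge10$ variables. Then
$N_F(P)\gg_F P^{n-9}$. If $h(F)\ge10$, then $N_F(P)\gg_F P^{n-9+1/n}$.
\end{thm}

The exponent $n-9$ cannot be improved, since $F$ may involve only nine of the
variables and have no non-trivial zero in them.

\subsection*{Overview of the paper}

Let $O$ be a rational zero of $\phi$, and let $V$ be the space of directions
tangent to $\phi=0$ at $O$. Then $\phi(O+v)=Q(v)+C(v)$ for $v\in V$, where $Q$
is a quadratic form. Each $v\in V$ with $C(v)\ne0$ yields a further zero
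\begin{equation}\label{eq:xv}
x(v)=O-\frac{Q(v)}{C(v)}\,v .
\end{equation}
Our aim is to keep the denominator $C(v)$ fixed while $v$ varies. The space $V$
has dimension at least ten, so that $C|_V$ has a rational zero $E$ by
\cite{BBGW}. On the tangent hyperplane at $E$ the form $C$ is linear in one
variable, and the equation $C(v)=g$ can be solved by strong approximation on a
quadric. This confines the denominator of $x(v)$ to finitely many primes.

At a prime where $O$ is integral we choose $v$ close to a zero of $Q$, which
keeps $x(v)$ close to $O$. The main difficulty lies at the primes where $O$ is
not integral. In \S\ref{sec:points} we choose $O$ so that all such primes are
large and $O$ has general reduction at each of them. We then move $E$ into a
position where the denominator of $O$ cancels in \eqref{eq:xv}. The necessary
geometry and weak approximation are provided in \S\ref{sec:geom} and
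\S\ref{sec:wa}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

Theorem~\ref{thm:count} is proved in \S\ref{sec:count}, by counting on a single
tangent hyperplane section. There we use lattices on which the coordinates of
the usual parametrisation have a common factor $p^2$.

Several ingredients are classical. Tangent sections were used to study weak
approximation by Swinnerton-Dyer \cite{SD}, and the intersection of two tangent
hyperplanes appears in Madore's work \cite{Mad} on $p$-adic cubics. Reducing a
cubic equation to a quadratic one by means of zeros of its cubic part goes back
to Watson \cite{Wat}. The lattices in \S\ref{sec:count} are sublattices of
Kneser's neighbours.

\subsection*{Final remarks}

Theorem~\ref{thm:main} falls short of ten variables. In that case $C|_V$ is a
nonary form and may have no non-trivial $p$-adic zero, so that our construction
cannot begin. Nor do we obtain the Hasse principle for cubic forms in eight or
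fewer variables. We use \cite{BBGW} only through its main theorem and one
elementary lemma, and we make no further use of the circle method.

\section{Technical lemmas}\label{sec:tech}

\subsection{Results from the literature}

The \emph{vertex} of a cubic form $G$ is the space of vectors $e$ for which
$e\cdot\nabla G$ vanishes identically, and its codimension is $\ord G$.
Restriction to a hyperplane lowers $h(G)$ by at most one. A \emph{general}
point of a variety means one in a suitable dense open subset. We use the
Lang--Weil estimate and Hensel's lemma freely, together with the following
results.

\begin{enumerate}[(A)]
\item\label{AD} A cubic form in at least ten variables over $\QQ$ has a
non-trivial zero \cite[Theorem~1.1]{BBGW}. The same holds over $\QQ_p$
\cite{Lew}.

\item\label{Kol} Let $G$ be an absolutely irreducible rational cubic form of
order at least $4$, with a rational zero outside its vertex. Then the rational
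zeros of $G$ are Zariski dense in $G=0$ \cite{Kol}.

\item\label{KP} If a rational cubic form $G$ vanishes on a subspace of
codimension $r$ defined over $\Qbar$, then $h(G)\le 3r$ \cite[Theorem~A]{KP}.

\item\label{Kn} Let $q$ be an indefinite rational quadratic form of rank at
least $4$, and let $a\in\QQ^*$. Then the rational points of $q(y)=a$ are dense
in its finite adelic points \cite[Chapter~9]{Cas}.

\item\label{Ek} Let $B\subset\A^m_\ZZ$ be closed, with generic fibre of
codimension at least $2$. The set of $u\in\ZZ^m$ that reduce into $B(\FF_p)$
for some $p>M$ has upper density tending to $0$ as $M\to\infty$ \cite{Eke}. In
particular, for any sufficiently large finite set $S$ of primes, we can
prescribe $u$ modulo any powers of the primes in $S$ and have
$u\bmod p\notin B(\FF_p)$ for all $p\notin S$.

\item\label{HB} An integral quadratic form in $m$ variables that is not a
product of rational linear forms has $O_{m,\ve}(Y^{m-2+\ve})$ integer zeros of
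size at most $Y$. This is \cite[Theorem~2]{HB} for rank at least $3$, and is
trivial for rank $2$.

\item\label{Sal} An integral projective variety over $\QQ$ of dimension $d$ and
degree at least $2$ has $O(Y^{d+\ve})$ rational points of height at most $Y$
\cite{Sal}.
\end{enumerate}

We call a cubic form over a field \emph{sound} if it does not vanish on any
subspace of codimension $2$ over the algebraic closure. Equivalently, its
restriction to every hyperplane is absolutely irreducible. By (\ref{KP}), a
rational cubic form with $h(G)\ge7$ is sound.

\subsection{A cubic and a quadric}

\begin{lemma}\label{lem:23}
Let $q$ be a rational quadratic form of rank at least $5$, and let $G$ be a
rational cubic form with $h(G)\ge5$. Then $G$ is prime in $\Qbar[x]/(q)$. In
particular, $q=G=0$ is geometrically integral of codimension $2$.
\end{lemma}

\begin{proof}
The ring $\Qbar[x]/(q)$ is factorial, by Klein's theorem
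\cite[Exercise~II.6.5]{Har}. The image of $G$ is non-zero since $h(G)>1$.
Suppose that it is reducible. Then it has between one and three linear factors,
and these are permuted by the Galois group up to scalars. Their common zero
locus $L$ is therefore a rational subspace of codimension at most $3$. The form
$G|_L$ is a multiple of $q|_L$, and so it either vanishes or has a rational
linear factor. This gives $h(G)\le4$, a contradiction.
\end{proof}

\subsection{Strong approximation with a linear variable}

\begin{lemma}\label{lem:sa}
Let $G(s,y)=sq(y)+c(y)$ be a rational cubic form with $h(G)\ge5$, where $q$ is
indefinite of rank at least $5$. Let $g\in\QQ^*$. Then the rational points of
$G=g$ are dense in its finite adelic points.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of primes, and suppose that we are given solutions
$(s_p,y_p)$ over $\QQ_p$ for $p\in S$. We seek a rational solution that is
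close to these and is integral outside $S$. We may assume that $S$ is so large
that, for $p\notin S$, the data $q,c,g$ are $p$-integral and $q$ represents
every element of $\ZZ_p$. After a small perturbation we may also assume that
$q(y_p)\ne0$.

By Lemma~\ref{lem:23}, the equation $c=0$ cuts out a reduced irreducible
divisor on the projective quadric $q=0$. The affine variety
$\{q=0,\ c=g\}$ is a cyclic triple cover of this quadric branched along that
divisor, and so it is geometrically integral. For every large prime $\ell$ it
therefore has an $\FF_\ell$-point at which $\nabla q\ne0$.

Dirichlet's theorem provides a number $a=\ell\prod_{p\in S}p^{e_p}$, with
$\ell$ a large prime, that is as close as we please to $q(y_p)$ for each
$p\in S$. Adjust each $y_p$ slightly so that $q(y_p)=a$. By Hensel's lemma
there is an $\ell$-adic integer vector $y_\ell$ with $q(y_\ell)=a$ and
$c(y_\ell)\equiv g\bmod\ell$. Now (\ref{Kn}) gives a rational $y$ with
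$q(y)=a$ that is close to $y_p$ for $p\in S\cup\{\ell\}$ and is integral
elsewhere. Then $s=(g-c(y))/a$ is integral outside $S$, and it is close to
$s_p$ for $p\in S$.
\end{proof}

\section{Geometry of cubic forms}\label{sec:geom}

Let $G$ be a cubic form with Hessian matrix $H$, and let $X_G$ be the
projective hypersurface $G=0$. We use the same letter for a projective point
and a vector representing it. For any vector $x$, put
\[
q_x(u)=x\cdot\nabla G(u)=\tfrac12u^tH(x)u .
\]
If $x$ is a non-singular zero of $G$, let $T_x=\{u:\nabla G(x)\cdot u=0\}$. In
this case $q_x$ will be regarded as a form on $T_x$, and we have
\begin{equation}\label{eq:taylor}
G(sx+u)=sq_x(u)+G(u)\qquad(u\in T_x).
\end{equation}
The form $q_x$ is the differential of the Gauss map at $x$. In characteristic
zero, its rank $\rho(G)$ at a general point of an integral $X_G$ is therefore
the dimension of the dual variety.

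We need the following form of an identity of Davenport. It is
\cite[Lemma~3.1]{BBGW}, whose proof is valid over any field of characteristic
zero.

\begin{lemma}\label{lem:dav}
Let $D$ be an irreducible affine variety of vectors, and let $e$ be a smooth
point of $D$ at which $\rank H$ takes its maximum on $D$. Then $u^tH(v)w=0$
whenever $v$ is tangent to $D$ at $e$ and $u,w\in\ker H(e)$.
\end{lemma}

\begin{lemma}\label{lem:rank}
Let $G$ be an absolutely irreducible rational cubic form with Zariski dense
rational zeros, and put $\rho=\rho(G)$. For a general rational zero $x$ there
are coordinates on $T_x$ in which
\begin{equation}\label{eq:section}
G|_{T_x}=x_0q(y)+\sum_{j=1}^{\kappa}x_jR_j(y)+c(y),\qquad y=(y_1,\dots,y_\rho),
\end{equation}
where $q=q_x$ is non-singular and the $R_j$ are quadratic forms. In
particular, $\rho\ge h(G)-1$.
\end{lemma}

\begin{proof}
Since $H(x)x=2\nabla G(x)$, the kernel of $q_x$ on $T_x$ is
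$\QQ x\oplus\ker H(x)$. Take $x_0$ along $x$, and take $x_1,\dots,x_\kappa$ to
be coordinates on $\ker H(x)$. Apply Lemma~\ref{lem:dav} to the cone over
$X_G$. Together with \eqref{eq:taylor}, it shows that $G|_{T_x}$ is at most
linear in $x_0,\dots,x_\kappa$. Finally, $G$ vanishes on the subspace $y=0$ of
$T_x$, which has total codimension $\rho+1$.
\end{proof}

Let $B_G\subset X_G$ be the closed set of points $x$ that are singular or have
$q_x=0$.

\begin{lemma}\label{lem:B}
If $G$ is sound, in characteristic zero, then $B_G$ has codimension at least
$2$ in $X_G$.
\end{lemma}

\begin{proof}
Suppose that $X_G$ is singular along a divisor, with cone $D$. At a general
point $e\in D$ the tangent space to $D$ lies in $\ker H(e)$, and so $G$
vanishes on it by Lemma~\ref{lem:dav}. This contradicts soundness. If instead
$q_x$ vanishes along a divisor of non-singular points, then the Gauss map is
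constant on that divisor. The corresponding hyperplane section is non-reduced,
which is again impossible.
\end{proof}

A zero supplied by (\ref{AD}) is of no use to us if it lies in the vertex. The
next lemma deals with this possibility. Let $k$ be $\QQ$ or $\QQ_p$, and let
$G_0$ be the form that $G$ induces on the quotient by its vertex. We say that
$G$ is \emph{$j$-rich} over $k$ if either $\ord G\ge10+j$, or $G_0$ vanishes on
a $k$-subspace of dimension $j+1$. By (\ref{AD}), a $0$-rich form has a
$k$-zero outside its vertex.

\begin{lemma}\label{lem:rich}
Let $j\in\{1,2\}$ and let $G$ be $j$-rich over $k$. Let $\mathcal H$ be a
geometrically irreducible variety of hyperplanes, of dimension at least $4$.
Then $G|_V$ is $(j-1)$-rich for all $V\in\mathcal H(k)$ outside a proper closed
subset of $\mathcal H$.
\end{lemma}

\begin{proof}
If $V$ does not contain the vertex, then $(G|_V)_0\cong G_0$. We may therefore
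assume that every $V\in\mathcal H$ contains the vertex, and then that $G=G_0$.
If $e\ne0$ lies in the vertex of $G|_V$, then the equation of $V$ divides the
non-zero quadratic form $e\cdot\nabla G$. Thus $\rank H(e)\le2$, and $e$
determines $V$ up to two choices.

Suppose first that $G$ vanishes on a $k$-subspace $\Lambda$ of dimension $j+1$.
The hyperplanes $V$ for which the vertex of $G|_V$ meets $\Lambda$
non-trivially lie in a variety of dimension at most $j$. For every other $V$,
the subspace $V\cap\Lambda$ shows that $G|_V$ is $(j-1)$-rich.

Now suppose that $\ord G\ge10+j$. We are done unless the $V\in\mathcal H(k)$
for which $G|_V$ has non-zero vertex are Zariski dense. In that case the
$k$-points of these vertices are dense in some irreducible cone $D$ of
dimension at least $5$. Choose such a point $e$ as in Lemma~\ref{lem:dav}. Then
$G$ vanishes on the intersection of $\ker H(e)$ with the tangent space to $D$
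at $e$. This is a $k$-subspace of dimension at least $3$, and we are back in
the first case.
\end{proof}

\section{Weak approximation}\label{sec:wa}

For a non-singular zero $x$ of $G$ and a vector $u\in T_x$, put
\[
\pi_x(u)=G(u)\,x-q_x(u)\,u .
\]
This is a zero of $G$, by \eqref{eq:taylor}. If $q_x(u)=0\ne G(u)$, then it is
the projective point $x$. If $G(u)=0\ne q_x(u)$, then it is the point $u$.

Let $G$ be a sound rational cubic form and let $\Sigma$ be a finite set of
places. Write $\Omega$ for the closure of $X_G(\QQ)$ in
$\prod_{v\in\Sigma}X_G(\QQ_v)$.

\begin{lemma}\label{lem:move}
Let $(x_v)\in\Omega$, with $x_v\notin B_G$ for each $v$. Then $(y_v)\in\Omega$,
provided that for each $v\in\Sigma$ one of the following holds:
\begin{enumerate}[(i)]
\item $y_v$ is a non-singular $\QQ_v$-point of the section $X_G\cap T_{x_v}$;
\item $y_v=x_v$, and $q_{x_v}$ has rank at least $5$ and is indefinite if $v$
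is real.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $G|_{T_{x_v}}$ is absolutely irreducible and $q_{x_v}\ne0$. In case
(i), it follows that $y_v$ is a limit of points of the section at which
$q_{x_v}\ne0$. Since $\Omega$ is closed we may assume that $q_{x_v}(y_v)\ne0$,
and we put $u_v=y_v$. In case (ii), the $\QQ_v$-zeros of $q_{x_v}$ are Zariski
dense in the quadric that it defines, and we choose one such zero $u_v$ with
$G(u_v)\ne0$. In both cases $\pi_{x_v}(u_v)$ represents $y_v$.

Take a rational point $x$ close to each $x_v$, and then a rational vector
$u\in T_x$ close to each $u_v$. By continuity, $\pi_x(u)$ is close to each
$y_v$.
\end{proof}

The next proof runs this process backwards, by passing through a quadratic
field.

\begin{prop}\label{prop:wa}
Let $F$ be a rational cubic form with $\ord F\ge12$ and $h(F)\ge8$. Let $S$ be
a finite set of primes, and let $x_p\in X_F(\QQ_p)$ be non-singular for each
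$p\in S$. Then there are rational points of $X_F$ arbitrarily close to all of
the $x_p$.
\end{prop}

\begin{proof}
The rational points of $X_F$ are Zariski dense, by (\ref{AD}) and (\ref{Kol}).
Hence $\rho(F)\ge7$ by Lemma~\ref{lem:rank}. Apply Lemma~\ref{lem:rich} to the
dual variety. This gives a rational point $A\notin B_F$ for which $F|_{T_A}$ is
$1$-rich over $\QQ$, and hence over each $\QQ_p$. The form $F|_{T_A}$ is also
sound, since its $h$-invariant is at least $7$.

As $x$ ranges over $X_F$, the hyperplanes $T_A\cap T_x$ of $T_A$ form a family
of dimension at least $6$. After perturbing $x_p$ we may therefore assume, by
Lemma~\ref{lem:rich} again, that the restriction of $F$ to $T_A\cap T_{x_p}$
has a $\QQ_p$-zero outside its vertex. We may also assume that
$\rank q_{x_p}\ge7$. If the zero in question is singular, then projection from
it produces a non-singular one. Since the restricted form is absolutely
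irreducible, it has a non-singular $\QQ_p$-zero $y_p$ with $q_{x_p}(y_p)\ne0$.

Lemma~\ref{lem:move}, applied at $A$, shows that $(y_p)\in\Omega$. The line
$L_p$ through $x_p$ and $y_p$ meets $X_F$ in the divisor $2x_p+y_p$. As in the
proof of that lemma, fix $u_p\in T_{x_p}$ with $q_{x_p}(u_p)=0\ne F(u_p)$.

Choose a rational point $y\in X_F$ very close to each $y_p$. For each $p$,
choose $x_p'\in X_F(\QQ_p)$ very close to $x_p$ with
$y\cdot\nabla F(x_p')\ne0$. The line through $y$ and $x'_p$ is close to $L_p$.
Apart from $y$, it meets $X_F$ in two distinct $\QQ_p$-points, both close to
$x_p$. By weak approximation and Hensel's lemma, there is a rational line
through $y$ with this property for every $p\in S$. If its two residual points
are rational, then we are done.

Otherwise they are conjugate points $z,\bar z$ over a quadratic field $K$. Each
$p\in S$ splits in $K$, say into $\mathfrak p$ and $\mathfrak p'$, and $z$ is
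close to $x_p$ at both of these places. Choose a $K$-rational vector
$u\in T_z$ that is close to $y_p$ at $\mathfrak p$ and close to $u_p$ at
$\mathfrak p'$, for all $p\in S$. Then $w=\pi_z(u)$ is close to $y_p$ at
$\mathfrak p$ and close to $x_p$ at $\mathfrak p'$. The line through $w$ and
$\bar w$ is thus a rational line close to each $L_p$. Its third point of
intersection with $X_F$ is rational, and is close to each $x_p$.
\end{proof}

\section{Two rational points}\label{sec:points}

In this section and the next, $\phi$ and the points $x_p$ are as in
Theorem~\ref{thm:main}. Let $F$ be the homogenisation of $\phi$. Write
$X=X_F\subset\PP^n$, and let $X_\infty=X_C$ be its section at infinity. We have
$h(F)\ge h(C)\ge8$ and $\ord F\ge\ord C$. If the two orders are equal, then the
vertex of $F$ contains a point off the hyperplane at infinity, and so
$\phi=C(x-a)$ for some $a\in\QQ^n$. Our hypotheses therefore give
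$\ord F\ge12$. Both $F$ and $C$ are sound and have Zariski dense rational zeros,
and $\rho(F),\rho(C)\ge7$.

\subsection{General points at infinity}

For a non-singular point $o$ of $X_\infty$, form $T_o$ and $q_o$ with respect
to $C$, and consider the following conditions.
\begin{enumerate}[(a)]
\item The form $C|_{T_o}$ is sound.
\item The Gauss map of $C|_{T_o}$ has differential of rank at least $4$ at some
non-singular zero.
\item The scheme $Z_o=\{C=q_o=0\}\subset\PP(T_o)$ is geometrically integral of
codimension $2$.
\end{enumerate}
These hold at a general rational point $o$. Indeed, (a) follows from
$h(C|_{T_o})\ge7$. The point $o$ is a zero of $C|_{T_o}$ outside its vertex,
and so (b) follows from (\ref{Kol}) and Lemma~\ref{lem:rank}. Finally, (c)
follows from Lemma~\ref{lem:23}. The conditions are constructible, and so they
hold on a dense open subset $\mathcal O\subset X_\infty$.

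We spread $\mathcal O$ out over $\ZZ$. For every large prime $p$, the
reductions of $F$ and $C$ are then sound, and (a)--(c) hold at every point of
$\mathcal O(\FF_p)$.

Let $S$ be the finite set of primes at which we wish to approximate. We enlarge
it so as to contain all primes up to a large bound, depending only on $\phi$.
For $p\notin S$, call a point of $X(\QQ_p)$ \emph{good} if it lies in
$\ZZ_p^n$, or if its reduction modulo $p$ lies in $\mathcal O(\FF_p)$.

\subsection{The first point}

For a non-singular zero $O$ of $\phi$, let
$V=V_O=\{v:\nabla\phi(O)\cdot v=0\}$. Write
\[
\phi(O+v)=Q(v)+C(v)\qquad(v\in V).
\]
The rank of $Q$ is that of the form $q_O$ attached to $F$.

\begin{prop}\label{prop:O}
There is a non-singular zero $O\in\QQ^n$ of $\phi$ with the following
properties.
\begin{enumerate}[(i)]
\item $O$ is arbitrarily close to $x_p$ for each $p\in S$.
\item $O$ is good at every prime $p\notin S$.
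\item $\rank Q\ge7$, and the rational zeros of $C|_V$ are Zariski dense.
\end{enumerate}
\end{prop}

\begin{proof}
The hyperplanes $V_O$ form a family of dimension at least $\rho(F)-1\ge6$, and
$C$ is $1$-rich. Lemma~\ref{lem:rich} and (\ref{Kol}) therefore show that (iii)
holds for all rational $O$ in a dense open subset of $X$. We shrink this subset
so that $X_\infty\cap T_O$ meets $\mathcal O$ for each of its points $O$. This
excludes only finitely many hyperplanes $V_O$. After a perturbation, we may
assume that the points $x_p$ with $p\in S$ lie in this subset. Then (iii) will
follow from (i).

By Proposition~\ref{prop:wa}, there is a rational point $A\in X$ close to $x_p$
for each $p\in S$. Identify a complement of $A$ in $T_A$ with $\A^{n-1}$. Let
$B\subset\A^{n-1}$ be the closed set of $u$ for which $\pi_A(u)$ vanishes or
represents a point of $X_\infty\setminus\mathcal O$.

We claim that $B$ has codimension at least $2$. This is true of the locus
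$q_A=F=0$. The rest of the locus $q_A=0$ is mapped to $A\notin X_\infty$. On
$q_A\ne0$, the map $\pi_A$ induces an isomorphism of projective directions onto
an open subset of $X\cap T_A$. Since $X_\infty\cap T_A$ is irreducible and
meets $\mathcal O$, the set $X_\infty\setminus\mathcal O$ meets $X\cap T_A$ in
codimension at least $2$. This proves the claim.

Spread $B$ out over $\ZZ$, and let $S_1\supset S$ be a large finite set of
primes. If $p\notin S_1$ and $u\in\ZZ^{n-1}$ does not reduce into $B(\FF_p)$,
then $\pi_A(u)$ is good at $p$.

For $p\in S$, choose $u_p$ with $q_A(u_p)=0\ne F(u_p)$, so that $\pi_A(u_p)$
represents $A$. Now let $p\in S_1\setminus S$. The reduction of $X\cap T_A$ is
geometrically integral, because $F$ is sound modulo $p$. It therefore has a
non-singular $\FF_p$-point that either is affine or lies in
$\mathcal O(\FF_p)$, the second alternative being used when this reduction is
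$X_\infty$ itself. We may lift this point to a good point of the shape
$\pi_A(u_p)$.

Scale all the $u_p$ so that they are integral. By (\ref{Ek}), there is a vector
$u\in\ZZ^{n-1}$ that is close to $u_p$ for each $p\in S_1$ and avoids
$B(\FF_p)$ for every other $p$. The point $O$ represented by $\pi_A(u)$ has the
required properties.
\end{proof}

\subsection{The second point}

Fix $O$ as in Proposition~\ref{prop:O}, and let $\mathcal D$ be the finite set
of primes at which it is not integral. Thus $\mathcal D\cap S=\emptyset$. From
now on we work with the form $G=C|_V$ and the hypersurface
$Y=X_G\subset\PP(V)$. Since $h(G)\ge7$, the form $G$ is sound and
$\rho(G)\ge6$. Recall the definition \eqref{eq:xv} of $x(v)$.

\begin{prop}\label{prop:E}
There is a non-singular point $E\in Y(\QQ)$ with the following properties.
\begin{enumerate}[(i)]
\item The form $q_E$ is indefinite and has rank at least $6$.
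\item For each $p\in\mathcal D$, there is a $\QQ_p$-vector $v\in T_E$ with
$C(v)\ne0$ and $x(v)\in\ZZ_p^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_0$ be a general rational point of $Y$. We shall apply
Lemma~\ref{lem:move} three times, starting from $E_0$, with
$\Sigma=\mathcal D\cup\{\infty\}$.

\emph{The real place.} The hyperplanes containing a given subvariety of
codimension at most $2$ in $Y$ form a linear system of dimension at most $2$,
whereas $\rho(G)\ge6$. By Lemma~\ref{lem:B}, we may therefore assume that $B_G$
meets $Y\cap T_{E_0}$ in codimension at least $2$. We may also assume that
$\rank q_x=\rho(G)$ at $E_0$ and at a general point of this section.

If $q_{E_0}$ is indefinite, put $E_\infty=E_0$. Otherwise, choose general real
vectors $u_1,u_2\in T_{E_0}$ spanning a plane on which $q_{E_0}$ is definite.
Consider the path
\[
\gamma(t)=\pi_{E_0}(u_1\cos t+u_2\sin t)\qquad(0\le t\le\pi).
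\]
It consists of non-singular points of the section, and it avoids $B_G$. Since
$\gamma(\pi)=-\gamma(0)$, the non-zero forms $q_{\gamma(t)}$ pass continuously
from a form to its negative. They cannot all be semi-definite, for then their
traces with respect to a Euclidean metric would change sign without vanishing.
Thus some $q_{\gamma(t)}$ is indefinite. Moving this point slightly within the
section, we obtain a real point $E_\infty$ at which the form is indefinite and
has rank $\rho(G)$.

At the real place we move to $E_\infty$ in the first application of
Lemma~\ref{lem:move}, and we remain there in the other two.

\emph{A prime $p\in\mathcal D$.} Write $O=o/w$, where $o\in\ZZ_p^n$ is
primitive and $p\mid w$. The reduction $\bar o$ lies in $\mathcal O(\FF_p)$.
Hence $V\cap\ZZ_p^n$ reduces to $T_{\bar o}$, and $Y$ reduces to the
hypersurface $\bar Y$ defined by $C|_{T_{\bar o}}$. Put $d=\dim Y$. The implied
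constants below depend only on $n$.

The tangent hyperplane to $X$ at $O$ does not reduce to the hyperplane at
infinity, because $\nabla C(\bar o)\ne0$. Since $F$ is sound modulo $p$, the
corresponding section of $X$ has a non-singular affine $\FF_p$-point. Lift it
to a point $x'\in\ZZ_p^n$ of the section with $C(x'-O)\ne0$, and put
$v_p=w(x'-O)\in V$. Then
\[
x(v_p)=x',\qquad v_p\equiv-o\bmod p .
\]
We wish to reach a point of $Y$ whose tangent hyperplane contains $v_p$. Such
points are the solutions of $C=q_{v_p}=0$, and these equations reduce to those
of $Z=Z_{\bar o}$.

Let $\mathcal A_1$ be the set of non-singular $\FF_p$-points of the section of
$\bar Y$ by the reduction of $T_{E_0}$. By (a), we have
$\#\mathcal A_1\gg p^{d-1}$. The Gauss map of $\bar Y$ is not constant on this
section, since otherwise $\bar Y$ would have a non-reduced hyperplane section.
The points $e\in\mathcal A_1$ therefore give $\gg p$ distinct hyperplanes
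$T_e$. Each section $\bar Y\cap T_e$ has $\gg p^{d-1}$ non-singular
$\FF_p$-points, and two distinct sections share $O(p^{d-2})$ points. Hence the
union $\mathcal A_2$ of these sets of non-singular points has $\gg p^d$
elements. By (b), the points of $\mathcal A_2$ give $\gg p^4$ distinct tangent
hyperplanes.

Let $\mathcal Z$ be the set of non-singular $\FF_p$-points of $Z$. By (c), we
have $\#\mathcal Z\asymp p^{d-1}$. The $\FF_p$-hyperplanes $J$ of $\PP^{d+1}$
contain on average $\mu\asymp p^{d-2}$ points of $\mathcal Z$. Counting the
hyperplanes through pairs of points gives
\[
\sum_J\bigl(\#(\mathcal Z\cap J)-\mu\bigr)^2\ll p^{d}\,\#\mathcal Z .
\]
Thus only $O(p^3)$ hyperplanes contain at most $\mu/2$ points of $\mathcal Z$.
Moreover, exactly $p+1$ hyperplanes are tangent to $Z$ at each point of
$\mathcal Z$. Thus only $O(p^2)$ hyperplanes are tangent at $\mu/2$ or more of
these points.

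Since $p$ is large, it follows that there is a point $e_2\in\mathcal A_2$ for
which $T_{e_2}$ meets $Z$ transversally at some $e_3\in\mathcal Z$. Let
$e_1\in\mathcal A_1$ be a point giving rise to $e_2$. By Hensel's lemma and
Lemma~\ref{lem:B}, we can lift $e_1$ and $e_2$ successively to points
\[
E_1\in Y\cap T_{E_0},\qquad E_2\in Y\cap T_{E_1}
\]
outside $B_G$. We then lift $e_3$ to a point $E_3\in Y\cap T_{E_2}$ with
$q_{v_p}(E_3)=0$. Each $E_i$ is a non-singular point of the section that
contains it, and $v_p\in T_{E_3}$.

Lemma~\ref{lem:move} now provides a point $E\in Y(\QQ)$ that is close to
$E_\infty$ at the real place, and close to the point $E_3$ at each
$p\in\mathcal D$. Property (i) is clear. For $p\in\mathcal D$ the hyperplane
$T_E$ contains a vector $v$ close to $v_p$. Then $x(v)$ is close to
$x'\in\ZZ_p^n$, which proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

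Let $O$ and $E$ be as in Propositions~\ref{prop:O} and~\ref{prop:E}, and put
$W=T_E\subset V$. By \eqref{eq:taylor}, there are rational coordinates $(s,y)$
on $W$ in which
\[
C|_W=sq(y)+c(y),
\]
where $q$ is indefinite of rank at least $6$. We also have $h(C|_W)\ge6$ and
$\rank Q|_W\ge5$. By Lemma~\ref{lem:23}, the scheme $Q=C=0$ in $\PP(W)$ is
geometrically integral of codimension $2$.

Let $S'\supset S\cup\mathcal D$ be a finite set of primes with the following
properties for every $p\notin S'$. The forms $Q|_W$, $q$ and $c$ have
$p$-integral coefficients in these coordinates. The form $q$ represents a
$p$-adic unit over $\ZZ_p$. Finally, vectors with $p$-integral coordinates
$(s,y)$ lie in $\ZZ_p^n$.

For $p\in\mathcal D$, let $v_p\in W$ be a vector as in
Proposition~\ref{prop:E}(ii). For $p\in S'\setminus\mathcal D$, the form $Q|_W$
is isotropic over $\QQ_p$. We may therefore choose $v_p\in W$ with
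$Q(v_p)=0\ne C(v_p)$, and then $x(v_p)=O\in\ZZ_p^n$.

By Dirichlet's theorem there is a number
\[
g=\ell\prod_{p\in S'}p^{e_p},
\]
with $\ell$ an arbitrarily large prime, such that $g/C(v_p)$ is a cube in
$\QQ_p$ for every $p\in S'$. Since $x(v)$ is unchanged when $v$ is scaled, we
may assume that $C(v_p)=g$ for these $p$.

As $\ell$ is large, the scheme $Q=C=0$ in $\PP(W)$ has a non-singular
$\FF_\ell$-point. Hensel's lemma then gives a vector $v_\ell\in W$ with
$Q(v_\ell)=0$ and $C(v_\ell)=g$, so that $x(v_\ell)=O\in\ZZ_\ell^n$. At every
remaining prime the equation $sq(y)+c(y)=g$ has an integral solution, which is
found by taking $q(y)$ to be a unit.

Lemma~\ref{lem:sa} now yields a rational vector $v\in W$ with $C(v)=g$ that is
close to $v_p$ for $p\in S'\cup\{\ell\}$ and has integral coordinates
elsewhere. Consider the zero
\[
x(v)=O-g^{-1}Q(v)\,v
\]
of $\phi$. For $p\in S'\cup\{\ell\}$ it is close to $x(v_p)$, and so it is
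$p$-integral. For every other $p$ the quantities $O$, $g^{-1}$, $Q(v)$ and $v$
are all $p$-integral. Hence $x(v)\in\ZZ^n$. For $p\in S$ this point is close to
$O$, and hence to $x_p$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Counting on a tangent section}\label{sec:count}

Implied constants may now depend on the forms involved and on $\ve$. A rational
change of variables affects our counting functions only through a rescaling of
$P$ by a constant. We shall study integral cubic forms
\begin{equation}\label{eq:G}
G=\sum_{j=0}^{\kappa}x_jR_j(y)+c(y),\qquad y=(y_1,\dots,y_\rho),
\end{equation}
in $\nu=\rho+\kappa+1$ variables, where the quadratic forms $R_0,\dots,R_\kappa$
are linearly independent.

\subsection{Many linear variables}

\begin{lemma}\label{lem:four}
Let $\mathcal R$ be a $\QQ$-vector space of quadratic forms, of dimension
$s\ge11$. Suppose that no rational linear form divides two independent members
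of $\mathcal R$. Then $\mathcal R$ has a $4$-dimensional subspace in which no
non-zero member is a product of rational linear forms.
\end{lemma}

\begin{proof}
Let $D$ be the Zariski closure of the set of such products in $\mathcal R$. If
$\dim D\le s-4$, then a general subspace will do. Otherwise, let $D_0$ be a
component of dimension at least $s-3$.

Consider a product $R$ that is a smooth point of $D_0$ and has maximal rank on
$D_0$. Let $M_R$ be the span of its two factors. Every tangent vector to $D_0$
at $R$ vanishes on the kernel of $R$, and so lies in the ideal $(M_R)$. For two
such products $R,R'$ it follows that $\mathcal R\cap(M_R)\cap(M_{R'})$ has
dimension at least $s-6\ge5$.

If $M_R\cap M_{R'}=0$, then this space lies in $M_RM_{R'}$, which has dimension
at most $4$. If $M_R\cap M_{R'}$ is spanned by a linear form $\lambda$, then
the space has dimension at most $1$ modulo $\lambda$. It then has dimension at
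most $2$, by hypothesis. Thus all the spaces $M_R$ coincide. This gives
$\dim D_0\le3$, a contradiction.
\end{proof}

\begin{prop}\label{prop:many}
Let $G$ be as in \eqref{eq:G}, with $\kappa\ge10$ and $h(G)\ge3$. Then
$N_G(P)\gg P^{\nu-4-\ve}$.
\end{prop}

\begin{proof}
Suppose first that two independent members of the span of the $R_j$ have a
common rational linear factor. After a change of variables we may write
\[
G=w_1(x_0w_2+x_1z)+G'(w),\qquad w=(w_1,\dots,w_{\nu-2}),
\]
up to a scalar, where $G'$ is integral and $z$ is either $w_1$ or $w_3$. The
polynomial $G'(0,1,w_3,\dots,w_{\nu-2})$ is not constant, since $h(G)\ge3$. By
the theorems of Lang--Weil and Chebotarev, it has $\gg p^{\nu-5}$ zeros modulo
$p$ for a positive proportion of the primes $p\in(P,2P]$.

Take $w_1=p$ and $w_2=1$, and lift such a zero with the remaining coordinates
in $(2P,2P+p]$. Then $-G'(w)/p$ is an integer of size $O(P^2)$. Since
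$z\asymp P$, it can be written as $x_0+x_1z$ with $x_0,x_1\ll P$. We thereby
obtain $\gg P^{\nu-4}/\log P$ zeros of size $O(P)$.

In the remaining case, we may assume that $R_0,\dots,R_3$ span a subspace as in
Lemma~\ref{lem:four}. Put $R=(R_0,\dots,R_3)$, let $Y$ be large, and put
$P=Y^{1+2\ve}$. For $|y|\le Y$, consider the lattice
\[
\Lambda_y=\{x\in\ZZ^4:\ x\cdot R(y)=0\}.
\]
By (\ref{HB}), the number of $y$ for which $\Lambda_y$ contains a non-zero
vector of size at most $Y^{1/2-\ve}$ is
$O(Y^{2-4\ve}Y^{\rho-2+\ve})=o(Y^\rho)$. The forms $R_0$ and $R_1$ are coprime.
By (\ref{Ek}), there are therefore $\gg Y^\rho$ of the remaining $y$ for which
$|R(y)|\gg Y^2$ and the greatest common divisor $g$ of the entries of $R(y)$ is
$O(1)$. For these $y$ the lattice $\Lambda_y$ has rank $3$ and determinant
$\asymp Y^2$. Its largest successive minimum is thus $O(P)$, by Minkowski's
second theorem.

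Choose $x_4,\dots,x_\kappa\in g\ZZ$ of size at most $P$. The integer solutions
of
\[
\sum_{j=0}^3x_jR_j(y)=-g\,c(y)-\sum_{j=4}^{\kappa}x_jR_j(y)
\]
form a coset of $\Lambda_y$, lying in an affine hyperplane at distance $O(P)$
from the origin. There are therefore $\gg P^3/Y^2$ solutions of size $O(P)$,
and each of them gives a zero $(x,gy)$ of $G$. In total we obtain
$\gg Y^{\rho-2}P^{\kappa}$ zeros of size $O(P)$, which is more than enough.
\end{proof}

\subsection{Lattices modulo $p^2$}

\begin{prop}\label{prop:few}
Let $G$ be as in \eqref{eq:G}. Suppose that $q=R_0$ is non-singular, that
$\rho\ge9$ and that $h(G)\ge5$. Then
\[
N_G(P)\gg P^{\alpha-\ve},\qquad\alpha=\nu-8+\frac{42-4\kappa}{\rho+6}.
\]
\end{prop}

\begin{proof}
Put $m=\rho+\kappa$ and $v=(y,x_1,\dots,x_\kappa)$, and write
$G=x_0q(v)+\Gamma(v)$. By Lemma~\ref{lem:23}, the scheme
$Z=\{q=\Gamma=0\}\subset\PP^{m-1}$ is geometrically integral of codimension
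$2$, and it lies in no hyperplane. Let $\eta>0$ be small and let $\Pi$ be
large. There are $\asymp\Pi^{m-2}/\log\Pi$ pairs $(p,z)$ in which
$p\in(\Pi,2\Pi]$ is prime and $z$ is a non-singular point of $Z(\FF_p)$.

For each such pair, lift $z$ to an integer vector with
$q(z)\equiv\Gamma(z)\equiv0\bmod p^2$, and define
\begin{align*}
L_z&=\{v\in\ZZ z+p\ZZ^m:\ \nabla q(z)\cdot v\equiv0\bmod p^2\},\\
\Lambda_z&=\{v\in L_z:\ \nabla\Gamma(z)\cdot v\equiv0\bmod p^2\}.
\end{align*}
These lattices have indices $p^m$ and $p^{m+1}$ in $\ZZ^m$. By Taylor's formula
and Euler's identity, $p^2$ divides $q$ on $L_z$, and $p^2$ divides $\Gamma$ on
$\Lambda_z$. The projection $L_z'$ of $L_z$ to the $y$-coordinates has index
$p^\rho$. Every $y\in L'_z$ extends to a vector of $L_z$ whose other
coordinates have size at most $p$.

\emph{Discarding skew lattices.} Put $Y=\Pi^{1-\eta}$. We first discard the
pairs for which $L_z'$ contains a non-zero vector $y$ with $|y|\le Y$. Such a
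vector satisfies $q(y)=0$, and $z$ is represented by a solution
$(y,x_1,\dots,x_\kappa)$ of $\Gamma\equiv0\bmod p$.

Let $R=R_1$ if $\kappa\ge1$, and let $R=c$ if $\kappa=0$. In either case
$q\nmid R$. By (\ref{HB}) there are $O(Y^{\rho-2+\eta})$ possible vectors $y$.
Those with $R(y)\ne0$ give $O(\Pi^\kappa)$ pairs each. Indeed, there are $O(1)$
primes $p$ dividing $R(y)$, and each of the other primes allows
$O(p^{\kappa-1})$ points $z$. The variety $q=R=0$ has no linear component,
because $\rank q\ge5$. By (\ref{Sal}) there are thus $O(Y^{\rho-3+\eta})$
vectors $y$ with $R(y)=0$, and these give $O(\Pi^{\kappa+1})$ pairs each. We
have therefore discarded only $O(\Pi^{m-2-\eta})$ pairs.

\emph{Finding vectors with $q(v)\ne0$.} For each remaining pair, all the
successive minima of $L_z'$ are $O(\Pi^{1+(\rho-1)\eta})$. Fix real vectors
$e_1,\dots,e_t$, with $t=\lceil\rho/2\rceil$, that are independent and span a
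subspace on which $q$ is definite. Approximate the vectors
$\Pi^{1+\rho\eta}e_i$ by elements of $L_z'$, and extend these to $L_z$. We
obtain $v_1,\dots,v_t\in L_z$, of size $O(\Pi^{1+\rho\eta})$, such that $q$
does not vanish at any non-trivial linear combination of them.

Since $[L_z:\Lambda_z]=p$, the pigeonhole principle gives a non-trivial
combination $v_*\in\Lambda_z$ with integer coefficients of size $O(p^{1/t})$.
Thus
\[
q(v_*)\ne0,\qquad|v_*|\ll\Pi T,\qquad\text{where }T=\Pi^{2/\rho+\rho\eta}.
\]
By the pigeonhole principle again, $\Lambda_z$ contains $\gg T^m/\Pi$ vectors
$v$ of size at most $\Pi T$. For each of them, $q$ is non-zero at one of $v$,
$v+v_*$ and $v+2v_*$. Hence there are
\begin{equation}\label{eq:triples}
\gg\Pi^{m-3}T^m/\log\Pi
\end{equation}
triples $(p,z,v)$ with $v\in\Lambda_z$, $|v|\ll\Pi T$ and $q(v)\ne0$.

\emph{Discarding multiples of $p$.} Suppose that $v=pu$. Then $|u|\ll T$ and
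$q(u)\ne0$, and
\[
\nabla q(z)\cdot u\equiv\nabla\Gamma(z)\cdot u\equiv0\bmod p .
\]
Given $u$, the first congruence is a non-trivial linear condition on $z$, and
so it leaves $O(p^{m-4})$ points $z$. Given a non-singular point $z$, the two
congruences are independent linear conditions on $u$. It follows that for $u$
outside a hypersurface modulo $p$ of bounded degree, they leave only
$O(p^{m-5})$ points $z$. This hypersurface contains $O(T^{m-1})$ of our vectors
$u$. Each prime therefore contributes $O(T^{m-1}\Pi^{m-4}+T^m\Pi^{m-5})$ such
triples, and the total is negligible in comparison with \eqref{eq:triples}.

\emph{Conclusion.} In the remaining triples, $z$ is determined by $p$ and $v$.
Each triple gives an integer zero
\[
\bigl(-\Gamma(v)/p^2,\ dv\bigr),\qquad d=q(v)/p^2\ne0,
\]
of $G$, whose size is $O(\Pi T^3)$. The non-zero vector $dv$ determines $d$ up
to $O(\Pi^\eta)$ choices, by the divisor bound, and $d$ then determines $v$ and
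$p$. Taking $P\asymp\Pi T^3$ and letting $\eta$ be small, we obtain the
exponent
\[
\frac{m-3+2m/\rho}{1+6/\rho}=m-7+\frac{42-4\kappa}{\rho+6}=\alpha,
\]
up to an arbitrarily small loss.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $h(F)\le9$, then $F$ vanishes on a rational subspace of dimension $n-9$, and
the result is clear. Suppose that $h(F)\ge10$. Then $F$ is sound and
$\ord F\ge10$, and so its rational zeros are Zariski dense by (\ref{AD}) and
(\ref{Kol}). Lemma~\ref{lem:rank} provides a rational hyperplane on which $F$
has the shape \eqref{eq:section}, with $9\le\rho\le n-2$.

After a change of the linear variables, this restriction is a multiple of a
form $G$ as in \eqref{eq:G}, with $R_0$ non-singular and $h(G)\ge9$. The other
$n-1-\nu$ variables do not occur in it, and they contribute a factor
$P^{n-1-\nu}$ to our count. If $\kappa\ge10$, then
Proposition~\ref{prop:many} gives $N_F(P)\gg P^{n-5-\ve}$. If $\kappa\le9$,
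then Proposition~\ref{prop:few} gives
\[
N_F(P)\gg P^{\,n-9+6/(\rho+6)-\ve}.
\]
Since $6/(\rho+6)\ge6/(n+4)>1/n$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} C. Bernert, Small solutions to homogeneous and inhomogeneous
cubic equations. Preprint, 2023.

\bibitem{BBGW} D. Bonolis, T. Browning, J. Glas and V.\,Y. Wang, The
Artin--Davenport conjecture on cubic forms. arXiv:2610.08226.

\bibitem{BHB} T.\,D. Browning and D.\,R. Heath-Brown, Integral points on cubic
hypersurfaces. \emph{Analytic number theory: essays in honour of Klaus Roth},
Cambridge Univ. Press, 2009, 75--90.

\bibitem{Cas} J.\,W.\,S. Cassels, \emph{Rational quadratic forms}. Academic
Press, 1978.

\bibitem{DL} H. Davenport and D.\,J. Lewis, Non-homogeneous cubic equations.
\emph{J. London Math. Soc.} \textbf{39} (1964), 657--671.

\bibitem{Eke} T. Ekedahl, An infinite version of the Chinese remainder theorem.
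\emph{Comment. Math. Univ. St. Paul.} \textbf{40} (1991), 53--59.

\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}. Springer, 1977.

\bibitem{HB} D.\,R. Heath-Brown, The density of rational points on curves and
surfaces. \emph{Ann. of Math.} \textbf{155} (2002), 553--595.

\bibitem{KP} D. Kazhdan and A. Polishchuk, Linear subspaces of minimal
codimension in hypersurfaces. \emph{Math. Res. Lett.} \textbf{30} (2023).

\bibitem{Kol} J. Koll\'ar, Unirationality of cubic hypersurfaces. \emph{J.
Inst. Math. Jussieu} \textbf{1} (2002), 467--476.

\bibitem{KR} V.\,V. Kumaraswamy and N. Rome, work on Wooley's question, as
cited in \cite[\S1]{BBGW}.

\bibitem{Lew} D.\,J. Lewis, Cubic homogeneous polynomials over $p$-adic number
fields. \emph{Ann. of Math.} \textbf{56} (1952), 473--478.

\bibitem{Mad} D. Madore, \'Equivalence rationnelle sur les hypersurfaces
cubiques sur les corps $p$-adiques. \emph{Manuscripta Math.} \textbf{110}
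(2003), 171--185.

\bibitem{Sal} P. Salberger, Counting rational points on projective varieties.
\emph{Proc. London Math. Soc.} \textbf{126} (2023), 1092--1133.

\bibitem{SD} P. Swinnerton-Dyer, Weak approximation and $R$-equivalence on
cubic surfaces. \emph{Rational points on algebraic varieties}, Progr. Math.
\textbf{199}, Birkh\"auser, 2001, 357--404.

\bibitem{Wat} G.\,L. Watson, Non-homogeneous cubic equations. \emph{Proc.
London Math. Soc.} \textbf{17} (1967), 271--295.

\end{thebibliography}

\end{document}
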